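\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\biboptions{square,comma,numbers,sort&compress}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\begin{frontmatter}

\title{Removing the large-$x_2$ tail from forward isolated photon production
in p+Pb collisions at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forward isolated photons probe smaller nuclear momentum fractions $x_2$ than
inclusive pions, but their $x_2$ distribution still has a long tail towards
large $x_2$. We calculate this tail analytically at NLO, and its logarithmic
term at NNLO, with the exact dependence on the isolation cone. Tightening the
isolation cut does not remove it. We then construct two differences of photon
spectra from which it cancels. A weighted difference between two rapidities at
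one collision energy is free of the tail at NLO. The difference between two
collision energies at equal Feynman $x$ and $p_T$ is free of it at NLO for any
scale choice, and through NNLO at a calculable factorization scale. For
smooth-cone isolation with radius up to $0.4$ this scale lies between $p_T/2$
and $2p_T$. In both observables the contribution from large $x_2$ is power
suppressed relative to that in the isolated photon cross section.
\end{abstract}

\begin{keyword}
nuclear PDFs \sep isolated photons \sep high-energy factorization \sep small $x$
\end{keyword}
\end{frontmatter}

\section{Introduction}

Consider a particle with transverse momentum $p_T$ and center-of-mass rapidity
$y$ in a p+Pb collision, the proton moving towards positive $y$. At leading
twist, collinear factorization \cite{CSS} gives the cross section per nucleon as
\begin{equation}
\Sigma\equiv p_T^4\frac{\dd\sigma}{\dd y\,\dd^2p_T}
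=\sum_j\int_0^1\frac{\dd x_2}{x_2}\,F_j(x_2,\mu)\,K_j(x_2/x_-;x_+),
\qquad x_\pm=\frac{p_T\,e^{\pm y}}{\sqrt s}.
\label{eq:fact}
\end{equation}
Here $F_j=xf_j^{\rm Pb}$ are the $\overline{\rm MS}$ nuclear parton
distribution functions (nPDFs) and $\mu$ is their factorization scale. The
integrand is the $x_2$ distribution. Its kernel is
\begin{equation}
K_j(\xi;x_+)=\sum_i\int_{x_+}^{1-1/\xi}\frac{\dd z}{z}\,
F_i^{\rm p}(x_+/z)\,c_{ij}(z,\xi),
\label{eq:kernel}
\end{equation}
where $F_i^{\rm p}=xf_i^{\rm p}$ are the proton PDFs and the partonic
coefficients $c_{ij}$ include any fragmentation functions (FFs). The dependence
on $p_T$, on the scales and on the cuts is left implicit. By longitudinal boost
invariance, $c_{ij}$ depends on the beam momenta only through the light-cone
fractions $z=x_+/x_1$ and $1/\xi=x_-/x_2$. Hence at fixed $p_T$ and $x_+$ the
function $K_j$ is the same at every collision energy. In the forward direction
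$x_+$ is Feynman's variable.

Forward measurements are meant to constrain the gluon nPDF at $x_2$ of the
order of $x_-$, but pion production receives contributions from much larger
$x_2$ as well \cite{GSV}. Helenius, Eskola and Paukkunen showed numerically at
NLO that direct photons are better localized than pions, and isolated photons
better still \cite{HEP1}. They also found that a tail remains and depends
little on the details of the cut \cite{HEP2}. A later comparison which included
$D^0$ mesons again ranked isolated photons first \cite{FoCal}. This underlies
the nPDF program of the ALICE forward calorimeter \cite{nNNPDF,KP}. The isolated
photon cross section itself is now known numerically at NNLO \cite{NNLO}.

Our aim is to find observables, built from single-photon spectra alone, that are
better localized than the isolated photon cross section. We say that an
observable has a \emph{tail} if its kernel does not vanish as $\xi\to\infty$.
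Pions have one at LO (Section~\ref{sec:pi}) and isolated photons at NLO
(Section~\ref{sec:gamma}). In Section~\ref{sec:sub} we postpone it to at least
NNLO with data at one energy, and to at least N$^3$LO with data at two energies.

Several ingredients are known. The high-energy limit of the rapidity-integrated,
non-isolated photon cross section was obtained in Refs.~\cite{ER,Diana}, and
isolation cones have been imposed numerically in the dipole approach
\cite{DLM}. Choosing $\mu$ to minimize an NLO term at small $x$, or to cancel
its high-energy limit, was proposed for Drell--Yan pairs and quarkonia
\cite{OMR,LO}. Varying the energy at fixed momentum fractions goes back to
Mueller and Navelet \cite{MN}, and ratios between energies with shifted
rapidities have been used for heavy quarks \cite{Gauld}. To our knowledge, the
closed form for isolated photons, the bounds derived from it and the two
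tail-free differences are new.

\section{Inclusive pion production}
\label{sec:pi}

At large $\xi$ the unobserved recoil parton is far from the pion in rapidity.
The scattering then proceeds by gluon exchange, with the energy-independent
cross section $\dd\hat\sigma_{ij}/\dd^2k=\alpha_s^2C_iC_j/(2k^4)$ \cite{CM}.
Here $C_q=C_F=4/3$ and $C_g=C_A=3$. Setting $k=p_T/z$ and folding with the FFs
gives the LO limit
\begin{equation}
K_j^{\pi}(\infty;x_+)=\frac{\alpha_s^2C_j}{2}\sum_iC_i\int_{x_+}^1\dd z\,z^2
F_i^{\rm p}(x_+/z)\,D_{\pi/i}(z)>0 .
\label{eq:pi}
\end{equation}
Every interval of $\ln x_2$ far above $x_-$ thus enters with the same weight.
The tail of the pion $x_2$ distribution falls only because the nPDFs do.

\section{Direct photon production}
\label{sec:gamma}

We count the parton-to-photon FFs as $\mathcal O(\alpha)$, so that N$^n$LO
means $\mathcal O(\alpha\alpha_s^{n+1})$. Two isolation criteria with cone
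radius $R\le\pi/2$ are considered.
\begin{itemize}
\item The fixed cone, used in Ref.~\cite{HEP1}, allows a hadronic transverse
energy up to $\epsilon p_T$ within the radius $R$.
\item The smooth cone \cite{Frixione} allows $\epsilon p_Tf(R')$ within every
radius $R'\le R$, where $f(R')=[(1-\cos R')/(1-\cos R)]^m$ and $m>0$.
\end{itemize}

\subsection{The kernel at large $\xi$}

At LO the nuclear gluons enter through $qg\to\gamma q$. Here $z=1-1/\xi$,
$\hat s=p_T^2/[z(1-z)]$ and
$\dd\hat\sigma/\dd\hat t=\pi\alpha\alpha_se_q^2[1+(1-z)^2]/[3\hat s^2(1-z)]$.
This gives
\begin{equation}
K_g^{\rm LO}=\frac{\alpha\alpha_s}{3}\frac{\omega(1-1/\xi)}{\xi},\qquad
\omega(z)=z\,[1+(1-z)^2]\,Q(x_+/z),\qquad
Q=\sum_{q,\bar q}e_q^2F_q^{\rm p},
\label{eq:born}
\end{equation}
with $Q(x)=0$ for $x>1$. There is no tail at this order. We denote the integral
of this kernel over $\ln\xi$ by $M$, and define the corresponding average:
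\begin{equation}
M=\frac{\alpha\alpha_s}{3}\int_0^1\dd z\,\omega(z),\qquad
\av{g}=\frac{\int_0^1\dd z\,\omega(z)\,g(z)}{\int_0^1\dd z\,\omega(z)} .
\end{equation}

Beyond LO we rely on high-energy factorization \cite{CCH,CH}, which was
extended to rapidity distributions in Ref.~\cite{CFM} and to photons in
Ref.~\cite{Diana}. We take it as input, in the following form.
\begin{enumerate}
\item[(H1)] The N$^n$LO term of $K_j$ is a polynomial in $\ln\xi$ of degree at
most $n-1$, plus a power-suppressed remainder $\mathcal O(\xi^{-\delta})$. The
usual power counting gives $1/\xi$ times logarithms, that is, any $\delta<1$.
We use only $\delta>0$.
\item[(H2)] The leading poles at $N=0$ of
$\tilde K_j(N)=\int_1^\infty\dd\xi\,\xi^{-N-1}K_j$ are those of
\begin{equation}
\tilde K_g=M\,h(\gamma_N)\,\mathcal R(\gamma_N),\qquad
\tilde K_q=\frac{C_F}{C_A}\big(\tilde K_g-M\big).
\end{equation}
Here $\gamma_N=\ab/N+\mathcal O(\ab^4)$, $\ab=C_A\alpha_s/\pi$ and
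$\mathcal R(\nu)=1+\mathcal O(\nu^3)$. The impact factor $Mh(\nu)$ is the
transform $\nu\int(\dd k^2/k^2)(k^2/\mu^2)^\nu$ of the Born kernel for an
off-shell nuclear gluon of transverse momentum $k$, integrated over $\ln\xi$.
\end{enumerate}
The gluons that generate $\ln\xi$ are far from the photon in rapidity, while
the cone covers a finite interval. For the leading poles the isolation cut
therefore acts only on the off-shell Born process. Radiation into the cone
contributes to the lower coefficients of the polynomial.

Write $h(\nu)=1+h_1\nu+h_2\nu^2+\dots$. Since $1/N$ and $1/N^2$ are the moments
of $1$ and $\ln\xi$, the kernel through NNLO is
\begin{equation}
K_j(\xi;x_+)=\frac{C_j}{C_A}\,M\left[\ab h_1+\ab^2h_2\ln\xi\right]
+\ab^2\,b_j(x_+)+\mathcal O(\xi^{-\delta}).
\label{eq:tail}
\end{equation}
The constants $b_j$ collect the next-to-leading logarithmic terms, including
those from the gluons of the proton. We shall not need their values.

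\subsection{The impact factor with an isolation cut}

Let $\mathbf p$ be the transverse momentum of the photon. Emission before and
after the gluon exchange gives an amplitude proportional to
$\mathbf p/\mathbf p^2-(\mathbf p-z\mathbf k)/(\mathbf p-z\mathbf k)^2$
\cite{KST,GJ}. Its square is
$z^2\mathbf k^2/[\mathbf p^2(\mathbf p-z\mathbf k)^2]$. Normalizing to
Eq.~(\ref{eq:born}) at $\mathbf k\to0$, we have for $0<\nu<1$
\begin{equation}
h(\nu)=\nu\av{\int\frac{\dd^2k}{\pi\mathbf k^2}
\left(\frac{\mathbf k^2}{\mu^2}\right)^{\nu}
\frac{\mathbf p^2}{(\mathbf p-z\mathbf k)^2}\,\Theta_{\rm iso}},
\label{eq:hdef}
\end{equation}
where $\Theta_{\rm iso}$ imposes the cut on the outgoing quark. For the fixed
cone the final-state collinear pole has to be subtracted and the fragmentation
term added, as we do below.

Treat the transverse vectors as complex numbers $p$ and $k$. The quark has
transverse momentum $l=k-p$ and light-cone fraction $1-z$. Define
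\begin{equation}
e^{\zeta}=\frac{z\,l}{(1-z)\,p},\qquad
u=\frac{zk}{p}=z+(1-z)\,e^{\zeta}.
\end{equation}
Then ${\rm Re}\,\zeta=y-y_q$ and ${\rm Im}\,\zeta=\phi_q-\phi_\gamma$, so the
isolation cone is exactly the disk $|\zeta|<R$. With the abbreviations
\begin{equation}
t=\ln(p_T^2/\mu^2),\qquad \ell=-2\ln z,\qquad L=-2\ln[(1-z)R],
\end{equation}
the integration measure in Eq.~(\ref{eq:hdef}) is $e^{\nu(t+\ell)}$ times
\begin{equation}
\frac{\dd^2u}{\pi}\frac{|u|^{2\nu-2}}{|1-u|^2}
=\frac{\dd^2\zeta}{\pi}\,|\Phi_\nu(\zeta)|^2,\qquad
\Phi_\nu(\zeta)=\frac{e^\zeta\,u^{\nu-1}}{e^\zeta-1}.
\end{equation}

We obtain the integral outside the cone as the difference of two integrals,
each with a small disk $|\zeta|<\rho$ removed. For the whole plane we use
\begin{equation}
\int\frac{\dd^2u}{\pi}\,|u|^{2\nu-2}|1-u|^{2\eta-2}
=\frac{\Gamma(\nu)\Gamma(\eta)\Gamma(1-\nu-\eta)}
{\Gamma(1-\nu)\Gamma(1-\eta)\Gamma(\nu+\eta)}
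=\frac1\eta+\chi(\nu)+\mathcal O(\eta),
\end{equation}
where $\chi(\nu)=2\psi(1)-\psi(\nu)-\psi(1-\nu)=1/\nu+\mathcal O(\nu^2)$ is the
BFKL function. Up to terms that vanish with $\rho$, the small disk is
$|1-u|<(1-z)\rho$ and contributes $1/\eta+\ln[(1-z)^2\rho^2]$. The rest of the
plane thus gives $\chi(\nu)-\ln[(1-z)^2\rho^2]$.

Inside the cone ${\rm Re}\,u>0$, so $\Phi_\nu-1/\zeta$ is analytic there. Its
interference with $1/\zeta$ vanishes upon angular integration. The annulus
$\rho<|\zeta|<R$ therefore gives $\ln(R^2/\rho^2)+S(\nu,z)$, with
\begin{equation}
S(\nu,z)=\int_{|\zeta|<R}\frac{\dd^2\zeta}{\pi}
\left|\Phi_\nu-\frac1\zeta\right|^2
=\sum_{n\ge0}\frac{a_n^2R^{2n+2}}{n+1},\qquad
\Phi_\nu=\frac1\zeta+\sum_{n\ge0}a_n\zeta^n .
\label{eq:S}
\end{equation}
For example, $a_0=z-\frac12+\nu(1-z)$. The cutoff $\rho$ cancels in the
difference of the two integrals, and we find
\begin{equation}
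h(\nu)=\nu\,e^{\nu t}\left\{
\av{e^{\nu\ell}\,\big[\chi(\nu)+L-S(\nu,z)\big]}+J(\nu)\right\}.
\label{eq:h}
\end{equation}
No small-cone approximation has been made.

The term $J$ accounts for the accepted configurations inside the cone, where
the quark has $|l|=p_T(1-z)|e^\zeta|/z$. For the smooth cone it is
\begin{equation}
J(\nu)=\av{e^{\nu\ell}\int_{|\zeta|<R}\frac{\dd^2\zeta}{\pi}\,|\Phi_\nu|^2\,
\theta\big(\epsilon zf(|\zeta|)-(1-z)|e^\zeta|\big)} .
\label{eq:Js}
\end{equation}
This is finite, since the accepted range of $z$ shrinks as $|\zeta|^{2m}$ at
the pole. For the fixed cone the collinear region is accepted when
$z>z_c=1/(1+\epsilon)$. In the disk $|\zeta|<\rho$ we use the
$\overline{\rm MS}$ narrow-cone result, Eq.~(2.1) of Ref.~\cite{CFGP}, which is
exact as $\rho\to0$. The fragmentation term has the form of Eq.~(\ref{eq:pi}),
with $k=p_T/z$. With the fragmentation scale $\mu_f$,
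\begin{align}
J(\nu)&=\av{e^{\nu\ell}j_\nu(z)}+\frac{\pi\alpha_s}{2M}\sum_iC_i
\int_{z_c}^1\dd z\,z^{2-2\nu}F_i^{\rm p}(x_+/z)\,D_{\gamma/i}(z,\mu_f),
\label{eq:Jf}\\
j_\nu(z)&=\lim_{\rho\to0}\Bigg\{\int_{\rho<|\zeta|<R}\frac{\dd^2\zeta}{\pi}\,
|\Phi_\nu|^2\,\theta\big(\epsilon z-(1-z)|e^\zeta|\big)
+\theta(z-z_c)\left[\ln\frac{(1-z)^2\rho^2p_T^2}{\mu_f^2}
+\frac{z^2}{1+(1-z)^2}\right]\Bigg\}.\nonumber
\end{align}
For both criteria only $1-z<\epsilon e^R$ contributes, and the singularities in
$z$ are integrable. Hence $J$ and its derivatives in $\nu$ vanish as
$\epsilon\to0$.

As a check, remove the cut, drop the FFs, set $\mu=\mu_f=p_T$ and take $Q$
constant with $x_+\to0$. The last step corresponds to integrating the partonic
cross section over rapidity. The dependence on $R$ cancels, and
\begin{equation}
\frac76\,\frac{h(\nu)}{\nu}
=\frac{7-7\nu+2\nu^2}{(1-\nu)(2-\nu)(3-2\nu)}\,\chi(\nu)+\frac1{2-\nu}
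=\frac1\nu\left[\frac76+\frac{67}{36}\nu+\frac{385}{216}\nu^2+\dots\right].
\end{equation}
This agrees to all orders in $\nu$ with Eq.~(39) of Ref.~\cite{Diana}, where
the coefficient $67/36$ was checked against the fixed-order NLO calculation.

Expanding Eq.~(\ref{eq:h}) with $S=S_0+\nu S_1+\dots$ and
$J=J_0+\nu J_1+\dots$ gives the two coefficients in Eq.~(\ref{eq:tail}):
\begin{align}
h_1&=t+\av{\ell+L-S_0}+J_0,\label{eq:h1}\\
h_2&=\av{\tfrac12(\ell+t)^2+(\ell+t)(L-S_0)-S_1}+J_1+tJ_0 .\label{eq:h2}
\end{align}
They do not involve the nPDFs. If $c_1$ and $c_2$ denote their values at
$\mu=p_T$, then $h_1=t+c_1$ and $h_2=t^2/2+c_1t+c_2$.

\subsection{Isolation does not remove the tail}

To bound $S_0$ and $S_1$, write $\Phi_\nu-1/\zeta=A+\nu B+\dots$. With
$\tau=\ln[z/(1-z)]$,
\begin{equation}
A=\left(\frac12\coth\frac\zeta2-\frac1\zeta\right)
-\frac12\tanh\frac{\zeta-\tau}{2},\qquad
B=\frac{1}{1+e^{\tau-\zeta}}\int_0^1\frac{\dd v}{1+v(u-1)} .
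\end{equation}
For $|{\rm Im}\,\zeta|\le\pi/2$, the hyperbolic tangent and the first factor of
$B$ have modulus at most one. The bracket in $A$ equals
$\sum_{n\ge1}2\zeta/(\zeta^2+4\pi^2n^2)$, so its modulus is at most
$1/R-\frac12\cot(R/2)$. The denominator $1+v(u-1)$ is a convex combination of
$1$ and $e^\zeta$, in which $e^\zeta$ has weight at most $v$. Rotating it by
$e^{-i\,{\rm Im}\,\zeta/2}$ and taking the real part shows that its modulus is
at least $[1-v(1-e^{-R})]\cos(R/2)$. Thus $|A|\le a$ and $|B|\le\beta$, where
\begin{equation}
a=\frac12+\frac1R-\frac12\cot\frac R2,\qquad
\beta=\frac{R}{(1-e^{-R})\cos(R/2)} .
\end{equation}
Equation~(\ref{eq:S}) now gives $0\le S_0\le a^2R^2$ and
$|S_1|\le2a\beta R^2$. Both bounds increase with $R$, and
\begin{equation}
0\le S_0<0.046,\qquad |S_1|<0.212\qquad\text{for }R\le0.4 .
\label{eq:Sb}
\end{equation}

For the smooth cone, $J(\nu)$ is the integral of $(|k|^2/p_T^2)^\nu$ with a
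positive measure. An accepted quark has $|l|\le\epsilon p_T$ and lies within
$\pi/2$ of the photon in azimuth. So $p_T\le|k|\le(1+\epsilon)p_T$, and
\begin{equation}
J_0\ge0,\qquad 0\le J_1\le2J_0\ln(1+\epsilon).
\label{eq:Jb}
\end{equation}
Finally, $z(1-z)\le1/4$ implies $\ell+L\ge\ln(16/R^2)$. For any non-negative
$Q$ and any smooth cone we conclude that
\begin{equation}
h_1\ \ge\ \ln\frac{16\,p_T^2}{R^2\mu^2}-a^2R^2 .
\label{eq:floor}
\end{equation}
For the fixed cone the same bound holds for $h_1-J_0$, and hence for $h_1$ in
the limit $\epsilon\to0$ of the tightest cut.

For $R\le0.4$ and $\mu=p_T$ the bound is $h_1>4.55$. With $\alpha_s=0.2$, the
tail then carries at least $0.86\,M$ \emph{per unit} of $\ln x_2$, almost the
whole integral of the Born kernel. It comes from quarks outside the cone, which
accounts for the weak dependence on the cut seen in Ref.~\cite{HEP2}.
Cancelling it by the choice of scale, as in Ref.~\cite{LO}, would require
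$\mu>9.7\,p_T$.

\subsection{The scale at which the NNLO logarithm vanishes}
\label{sec:scale}

The larger root in $t$ of the equation $h_2=0$ corresponds to
\begin{equation}
\mu_*=p_T\exp\left[\tfrac12\Big(c_1-\sqrt{c_1^2-2c_2}\Big)\right].
\label{eq:mustar}
\end{equation}
We now show that \emph{for a smooth cone with $R\le0.4$ and $\epsilon\le1$,
and any $Q(x)$ that is non-increasing for $x\ge x_+$, the scale $\mu_*$ is real
and $p_T/2<\mu_*<2p_T$.} The function $Q$ is the LO structure function $F_2$ of
the proton, which has this shape at the scales of interest.

The factor $Q(x_+/z)$ in $\omega$ is non-decreasing in $z$. By Chebyshev's
integral inequality, it raises the averages of increasing functions of $z$ and
lowers those of decreasing ones, relative to the weight $z[1+(1-z)^2]$.
Elementary integrals with the latter weight give
\begin{equation}
\av{\ell}\le\frac76,\qquad \av{\ell^2}\le\frac{331}{126},\qquad
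\av{L}\ge L_0\equiv\frac{115}{42}+2\ln\frac52=4.5706\ldots
\end{equation}
Take first $\mu=2p_T$, so that $t=-\ln4$ and $\av{\ell}+t<0$. Since $\ell$
decreases and $L$ increases with $z$, the same inequality gives
$\av{(\ell+t)L}\le(\av{\ell}+t)\av{L}\le(\av{\ell}+t)L_0$. By
Eq.~(\ref{eq:Jb}), $J_1+tJ_0\le0$. Inserting these and Eq.~(\ref{eq:Sb}) into
Eq.~(\ref{eq:h2}),
\begin{align}
h_2&\le\tfrac12\av{\ell^2}+\tfrac12t^2+(t+L_0)\av{\ell}+tL_0+0.046\,|t|+0.212
\nonumber\\
&\le1.314+0.961+3.716-6.336+0.064+0.212<-0.06 .
\end{align}
At $\mu=p_T/2$ we have $\ell+t\ge\ln4$, $L-S_0>1.78$ and $J_1+tJ_0\ge0$, so
$h_2>3$. Between the two scales $\partial h_2/\partial t=h_1$ is positive by
Eq.~(\ref{eq:floor}). There is therefore exactly one root in the interval, and
it is the larger root in $t$. This proves the claim.

Both inequalities are strict, so the claim also holds for a fixed cone with
sufficiently small $\epsilon$. For a given looser cut, the reality of $\mu_*$
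has to be checked from Eq.~(\ref{eq:Jf}) with the chosen FFs, which we have not
done.

As an illustration, take $Q$ constant and $x_+\to0$, and neglect $S$ and $J$.
Then
\begin{equation}
c_1=\frac{82}{21}-2\ln R,\qquad
c_2=\frac{785}{84}-\frac{2\pi^2}{3}-\frac73\ln R .
\end{equation}
For $R=0.4$ this gives $c_1\approx5.74$, $c_2\approx4.90$ and
$\mu_*\approx1.6\,p_T$.

Under the conditions above, the parabola $h_2(t)$ takes negative values. It is
then negative at its minimum, which is the point where $h_1=0$. Thus \emph{no
factorization scale removes both the NLO and the NNLO tail of the isolated
photon cross section.} A different observable is needed.

\section{Subtracted photon cross sections}
\label{sec:sub}

\subsection{Two rapidities at one energy}

The NLO tail in Eq.~(\ref{eq:tail}) is the product of a color factor $C_j$ and
a known function of $x_+$. One coefficient can therefore cancel it for all
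nuclear partons at once. Take rapidities $y>y'$ with the same $s$, $p_T$ and
$\mu$. Denoting the variables at $y'$ by primes, define
\begin{equation}
\Delta_y=\Sigma(y)-\kappa\,\Sigma(y'),\qquad
\kappa=\frac{M(x_+)\,h_1(x_+)}{M(x_+')\,h_1(x_+')} .
\label{eq:Dy}
\end{equation}
The weight $\kappa$ is given by Eq.~(\ref{eq:h1}) and needs no nuclear input.
It is defined whenever $h_1(x_+')\ne0$, which Eq.~(\ref{eq:floor}) guarantees
for smooth cones with $R\le0.4$ at conventional scales. By Eq.~(\ref{eq:tail}),
the NLO kernel of $\Delta_y$ is
\begin{equation}
K_j(x_2/x_-;x_+)-\kappa\,K_j(x_2/x_-';x_+')
=\mathcal O\big((x_-'/x_2)^\delta\big).
\label{eq:Ky}
\end{equation}
Hence \emph{$\Delta_y$ has no tail at NLO}, for either isolation criterion. A
small relative error in $\kappa$ leaves the same small fraction of the original
tail.

\subsection{Two energies at one value of $x_+$}

Now take two energies $s$ and $s'=s/r$, with $r>1$, and the same $p_T$, scales
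and cuts. Choosing $y'=y-\frac12\ln r$ makes $x_+'=x_+$ and $x_-'=rx_-$. Define
\begin{equation}
\Delta_s=\Sigma(s,y)-\Sigma\big(s/r,\;y-\tfrac12\ln r\big).
\label{eq:Ds}
\end{equation}
For the p+Pb energies $8.16$ and $5.02$~TeV, $r=2.64$ and the rapidity shift is
$0.49$. By Eq.~(\ref{eq:kernel}) the same function $K_j$ appears in both terms.
Every constant in Eq.~(\ref{eq:tail}) then cancels, including the uncalculated
$b_j$. Through NNLO the kernel of $\Delta_s$ is
\begin{equation}
K_j(\xi;x_+)-K_j(\xi/r;x_+)
=\frac{C_j}{C_A}\,M\,\ab^2\,h_2\ln r+\mathcal O(\xi^{-\delta}),
\qquad \xi=x_2/x_- .
\label{eq:Ks}
\end{equation}
This gives our main result. \emph{The difference $\Delta_s$ has no tail at NLO,
whatever the scales, proton PDFs, FFs and isolation parameters. At $\mu=\mu_*$
it has no tail through NNLO, in any partonic channel.}

The cancellation holds at each $(x_+,p_T)$, so it survives integration over
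bins, with $\mu_*(x_+,p_T)$ as a dynamical scale. The measured quantity itself
contains no theoretical input. More energies extend the construction. By (H1),
the $n$th divided difference of $\Sigma$ in $\ln s$ at fixed $x_+$ and $p_T$
has no tail through N$^n$LO, at any scale.

\subsection{Sensitivity to large $x_2$}

Fix $x_0\gg x_-'$, for instance $x_0=0.01$, the boundary of the antishadowing
region in Ref.~\cite{HEP1}. At NLO the part of $\Sigma$ from $x_2>x_0$ tends to
a nonzero constant as $x_-\to0$:
\begin{equation}
\Sigma\big|_{x_2>x_0}\to\frac{\alpha_s}{\pi}\,Mh_1\sum_jC_j
\int_{x_0}^1\frac{\dd x}{x}\,F_j(x,\mu).
\label{eq:old}
\end{equation}
Let $\Delta$ be $\Delta_y$ or $\Delta_s$ at NLO, or $\Delta_s$ at NNLO with
$\mu=\mu_*$. Equations~(\ref{eq:Ky}) and (\ref{eq:Ks}) give instead
\begin{equation}
\Big|\,\Delta\big|_{x_2>x_0}\Big|\le c\left(\frac{x_-'}{x_0}\right)^{\delta}
\sum_j\int_{x_0}^1\frac{\dd x}{x}\,|F_j(x,\mu)| .
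\label{eq:new}
\end{equation}
At fixed $p_T$, $x_+$ and $x_+'$, the constant $c$ depends neither on the
energy nor on the nPDFs. By linearity, the bound also applies to the difference
between any two nPDF sets.

The small-$x_2$ signal survives the subtraction. Suppose that $x^\lambda F_j$
is bounded and tends to $A_j$ as $x\to0$, with $\lambda>0$. Since $K_j$ grows
at most logarithmically, dominated convergence gives
$x_-^\lambda\Sigma\to\sum_jA_j\tilde K_j(\lambda;x_+)$, which we take to be
nonzero. It follows that
\begin{equation}
\frac{\Delta_s}{\Sigma}\to1-r^{-\lambda},\qquad
\frac{\Delta_y}{\Sigma}\to1-\kappa\,e^{-\lambda(y-y')}\,
\frac{\sum_jA_j\tilde K_j(\lambda;x_+')}{\sum_jA_j\tilde K_j(\lambda;x_+)} .
\end{equation}
The first limit is always nonzero, and the second is nonzero barring an
accidental cancellation. Together with Eqs.~(\ref{eq:pi}), (\ref{eq:old}) and
(\ref{eq:new}), this yields Table~\ref{tab}. Going from pions to isolated
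photons changes the coefficient of the large-$x_2$ share, whereas the
subtraction changes its exponent.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\hline
Observable & No tail through & Share from $x_2>x_0$ as $x_-\to0$\\
\hline
Inclusive pions & -- & $\sim x_-^{\lambda}$\\
Isolated photons & LO & $\sim x_-^{\lambda}$\\
$\Delta_y$ & NLO & $\mathcal O(x_-^{\lambda+\delta})$\\
$\Delta_s$, any $\mu$ & NLO & $\mathcal O(x_-^{\lambda+\delta})$\\
$\Delta_s$, $\mu=\mu_*$ & NNLO & $\mathcal O(x_-^{\lambda+\delta})$\\
\hline
\end{tabular}
\caption{Large-$x_2$ sensitivity at conventional scales for
$F_j\sim x^{-\lambda}$. In the first two rows the last column holds up to
logarithms, at any order at which the tail is present. In the other rows it
holds at the order given in the middle column.}
\label{tab}
\end{table}

For orientation, $\sqrt s=8.8$~TeV, $p_T=5$~GeV and $y=4.5$ place $x_2=0.01$ at
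$\xi\approx1600$. For constant $Q$ and $x_+\ll1$, the Born kernel there is
about $10^{-3}M$, while the tail that is cancelled is of order $M$. The
power-suppressed terms beyond LO will exceed the Born estimate by logarithms of
$\xi$, and we have not evaluated them.

The price of the subtraction is precision. If the subtracted term is a fraction
$w$ of the first one, equal and independent relative errors on the two are
magnified by $\sqrt{1+w^2}/(1-w)$. For $\lambda=0.25$ this factor is about $6$
for $\Delta_s$ with $r=2.64$. It is about $3$ for $\Delta_y$ with $y-y'=2$, if
the shape of the kernel varies little with $x_+$. A common normalization error
is not magnified.

The kernels do not depend on the target, so the same cancellations hold for the
p+p baseline and for spatially dependent nPDFs \cite{EPS09s}. The difference
$\Delta_y$ can be formed within any one centrality class. For $\Delta_s$ the
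impact-parameter weighting must be the same at the two energies.

\section{Conclusions}

Using high-energy factorization, we have obtained the NLO tail of the isolated
photon $x_2$ distribution and its NNLO logarithm in closed form,
Eqs.~(\ref{eq:tail}), (\ref{eq:h1}) and (\ref{eq:h2}). The tail cannot be
removed by tightening the isolation cut, but it can be subtracted. The
rapidity difference $\Delta_y$ does so at NLO with data from a single run. The
energy difference $\Delta_s$ does so at NLO without any adjustment, and through
NNLO at the scale $\mu_*$. In both, the sensitivity to large $x_2$ is smaller
by a power of $x_-/x_2$ than for isolated photons.

These are fixed-order statements about the nPDFs at the scale $\mu$, as are the
$x_2$ distributions of Refs.~\cite{HEP1,HEP2}. A tail can reappear at the next
order, and DGLAP evolution from a lower scale still feeds large $x$ into small
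$x$. The net gain in a global fit will depend on the experimental errors and
their correlations, and remains to be assessed numerically.

\end{document}
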